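\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\pf}{\noindent\textsc{Proof.} }
\title{Hochschild cohomology as adjoint cohomology:\\ Lie poset algebras and projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
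\maketitle

\begin{abstract}\noindent
Let $A$ be a unital associative algebra in characteristic zero, and $\g$ the Lie algebra of upper triangular matrices of size $n+1$ over $A$, modulo scalars. Below degree $n$, the adjoint cohomology $H^*(\g,\g)$ is the cohomology of the diagonal with coefficients in the reduced Hochschild cohomology of $A$. For $n\ge3$ the deformation functor of $A$ is a retract of that of $\g$. The deformation theories of Lie poset algebras and of projective manifolds are thus cases of a single theory, as Coll and Gerstenhaber asked. For a projective manifold whose structure sheaf has no higher cohomology, e.g., a Fano manifold, a finite-dimensional solvable Lie algebra suffices. We also give a category, stable under deformation, which contains all connected Lie poset algebras, and show that these algebras are unobstructed.
\end{abstract}

\section{Introduction}

Let $\bfk$ be a field of characteristic zero. Call an associative $\bfk$-algebra $T$ \emph{triangular} if its unit is given as a sum of non-zero orthogonal idempotents $e_1,\dots,e_N$ such that $T_{ij}=e_iTe_j$ vanishes for $i>j$. Call it \emph{thin} if, moreover, it is finite-dimensional and $T_{ii}=\bfk e_i$ for all $i$. Under the commutator, $\g=T/\bfk$ is a semidirect product
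\[
\g=\frd\ltimes\frk,\qquad \frd=\Bigl(\bigoplus_iT_{ii}\Bigr)\Big/\bfk,\qquad \frk=\bigoplus_{i<j}T_{ij},
\]
and the $e_i$ span a toral subalgebra $\h\subset\frd$.

The algebra of a finite poset is thin, and then $\g$ is the Lie poset algebra of Coll and Gerstenhaber, \cite{CG}. They expressed $H^*(\g,\g)$ through the nerve $\Sigma$ of the poset. With $\mathfrak c$ the center of $\g$, their formula in degree two reads
\begin{equation}\label{CG}
H^2(\g,\g)=\bigl(\textstyle\bigwedge^2\h^\vee\otimes\mathfrak c\bigr)\oplus\bigl(\h^\vee\otimes H^1(\Sigma,\bfk)\bigr)\oplus H^2(\Sigma,\bfk).
\end{equation}
A complex projective manifold $X$ also has a triangular algebra, the diagram algebra $A_X$ of an affine cover. Its Hochschild cohomology is, by \cite{GS88} (cf.\ also \cite{Swan}),
\begin{equation}\label{HKR}
\HH^m(X):=\HH^m(A_X)\;\cong\bigoplus_{p+q=m}H^q(X,\textstyle\bigwedge^p\cT),
\end{equation}
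where $\cT$ is the tangent sheaf. For $m=2$ the three summands govern the non-commutative deformations of $X$, those of its complex structure, and those by gerbes. Observing the resemblance to \eqref{CG}, Coll and Gerstenhaber asked whether the two theories are instances of a more general one. They also asked for a category of Lie algebras which contains the Lie poset algebras and is closed under deformation. We answer the first question for projective manifolds, and the second completely.

The general theory applies to every non-zero unital algebra $A$. Let $T_n(A)$ be the algebra of upper triangular matrices over $A$ with indices $0,\dots,n$, and put $\g=T_n(A)/\bfk$, so that $\frd=A^{n+1}/\bfk$. Write $\overline{\HH}{}^*(A)$ for Hochschild cohomology with the scalars factored out in degree zero. We show that
\begin{equation}\label{main}
H^m(\g,\g)\;\cong\bigoplus_{p+q=m}\Hom\bigl(H_p(\frd,\bfk),\,\overline{\HH}{}^q(A)\bigr),\qquad m<n.
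\end{equation}
The relation extends beyond first order. For $n\ge3$ the deformation functor of $A$ is a retract of that of $\g$, and the two coincide if $A$ has center $\bfk$ and no outer derivations.

When $A$ is a poset algebra so is $T_n(A)$, and \eqref{main} is the formula of \cite{CG}. When $A=A_X$, with $X$ connected, $\g$ is again solvable and one gets
\begin{multline}\label{geom}
H^2(\g,\g)\cong\fra^\vee\otimes\bigl(H^0(X,\cT)\oplus H^1(X,\cO)\bigr)\\
\oplus\;H^0(X,\textstyle\bigwedge^2\cT)\oplus H^1(X,\cT)\oplus H^2(X,\cO),
\end{multline}
where $\fra$ is an Abelian Lie algebra playing the part of $\h$. The correspondence is therefore not term by term. All three geometric summands belong to the last summand of \eqref{CG}, whose first two summands record $\overline{\HH}{}^0$ and $\HH^1$.

The Lie algebra in \eqref{geom} is in general infinite-dimensional. However, if $H^q(X,\cO)=0$ for $q>0$ and $L$ is sufficiently ample, it can be replaced by the finite-dimensional solvable Lie algebra
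\[
\frb\;=\;\h\ltimes\bigoplus_{0\le i<j\le n}H^0(X,L^{j-i})\,e_{ij}.
\]
For instance, the whole deformation functor of a Fano manifold without vector fields, non-commutative directions included, is that of $\frb$. We do not obtain a finite-dimensional model when $H^2(X,\cO)\ne0$, and we do not treat non-projective manifolds.

Several ingredients have earlier sources. The weight argument of \S2 extends those of \cite{LL} and \cite{CG}; for recent work on the adjoint cohomology of seaweed algebras, cf.\ \cite{CH}. Formula \eqref{main} is a triangular counterpart of the theorems of Loday--Quillen and Goodwillie on the stable homology of $\mathfrak{gl}_n(A)$, \cite{LQ,Go}, but it uses no invariant theory. In \S5 we compare Hochschild complexes by gluing along a bimodule, a method of Keller, \cite{Ke}, and Lowen--Van den Bergh, \cite{LV}. We also use a variant of Kawamata's resolution of the diagonal, \cite{Ka}. The closest precedent for that section is \cite{DL}, where deformations of categories of sheaves are related to those of infinite $\Z$-algebras and, given a geometric helix, to those of finite-dimensional algebras. No helix is needed here.

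\section{Paths and weights}

For an algebra $T$ with given orthogonal idempotents summing to $1$ and spanning $S$, let $C^*(T)$ be the complex of $S$-relative Hochschild cochains which vanish whenever an argument lies in $S$. Its inclusion in the full Hochschild complex is a quasi-isomorphism, \cite{GS83,GS88}. When no idempotents are specified, $S=\bfk$.

Both $C^*(T)$ and the Chevalley--Eilenberg complex $C^*(\g,\g)$ are differential graded (dg) Lie algebras, a $q$-cochain having Lie degree $q-1$. We always index by $q$. Their Maurer--Cartan elements over local Artinian $\bfk$-algebras with residue field $\bfk$, modulo equivalence, give the deformation functors $\Def_T$ and $\Def_\g$. These involve only cochains with $q\ge1$. We use the standard criterion, \cite{GM,Ma}:
\begin{quote}
(D)\; A morphism of dg Lie algebras which is surjective on $H^2$ and injective on $H^3$ induces a smooth, hence surjective, morphism of deformation functors. If it is also surjective on $H^1$ and injective on $H^2$, it induces an isomorphism.
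\end{quote}

Now let $T$ be triangular and $\g=T/\bfk$. Cochains in $C^*(T)$ vanish on scalars, so skew-symmetrization,
\[
(af)(x_1,\dots,x_q)=\sum_\pi\operatorname{sgn}(\pi)\,f(x_{\pi1},\dots,x_{\pi q}),
\]
is a morphism of dg Lie algebras $a:C^*(T)\to C^*(\g,\g)^\h$.

There are only finitely many weights of $\h$ on $\g$, that of $T_{ij}$ being $\epsilon_i-\epsilon_j$. Each $C^q(\g,\g)$ is therefore a finite sum of weight spaces. The action of $h\in\h$ is $\delta\iota_h+\iota_h\delta$, so the inclusion of $C^*(\g,\g)^\h$ in $C^*(\g,\g)$ is a quasi-isomorphism.

Define the \emph{path complex} $K^*(T)$ by $K^0=\bigoplus T_{ii}$ and
\[
K^q=\prod_{i_0<\dots<i_q}\Hom\bigl(T_{i_0i_1}\otimes\cdots\otimes T_{i_{q-1}i_q},\,T_{i_0i_q}\bigr),\qquad q\ge1,
\]
with the Hochschild coboundary. Restriction of arguments is a cochain map $C^*(T)\to K^*(T)$. It is an isomorphism when $T$ is thin.

\begin{lemma}\label{paths}
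One has $C^*(\frk,\g)^\h\cong K^*(T)/\bfk$, the scalars lying in degree zero. Under this isomorphism the restriction of $af$ to $\frk$ corresponds to the image of $f$ in $K^*(T)/\bfk$.
\end{lemma}

\pf In degree zero both sides are $\frd$. Let $F$ be a $q$-cochain of weight zero, $q\ge1$, and take arguments $x_s\in T_{i_sj_s}$ with $i_s<j_s$. The value of $F$ has weight $\sum(\epsilon_{i_s}-\epsilon_{j_s})$. A non-empty sum of positive roots is not zero, so the value vanishes unless this sum is some $\epsilon_i-\epsilon_j$ with $i<j$.

In that case the arrows $i_s\to j_s$ contain a directed path from $i$ to $j$. The roots of the remaining arrows sum to zero, so there are none. The arrows of a path are distinct, so alternation imposes no condition on the values of $F$ along it. This identifies the cochains.

Evaluate $\delta F$ on a path $x_0,\dots,x_q$. Omitting an interior argument breaks the path, and only consecutive arguments have non-zero bracket. What remains is
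\[
x_0F(x_1,\dots,x_q)+\sum_{s=0}^{q-1}(-1)^{s+1}F(\dots,x_sx_{s+1},\dots)+(-1)^{q+1}F(x_0,\dots,x_{q-1})x_q,
\]
which is the Hochschild coboundary. Finally, an $S$-relative cochain vanishes on every non-trivial rearrangement of a path. This gives the last assertion. $\Box$\medskip

Let $Y^*$ be a complex in non-negative degrees, regarded as a complex of trivial $\frd$-modules, and let $\varphi:Y^*\to C^*(T)/\bfk$ be a cochain map. Write $\bar x$ for the image in $\frd$ of $x\in\g$. For $\xi\in\Hom(\bigwedge^p\frd,Y^q)$ set
\[
(\Theta\xi)(x_1,\dots,x_{p+q})=\sum\operatorname{sgn}(I,J)\,\bigl(a\varphi\,\xi(\bar x_I)\bigr)(x_J),
\]
the sum being over all $(p,q)$-shuffles $(I,J)$. By the Leibniz rule for cup products, $\Theta$ is a cochain map from the total complex $C^*(\frd,Y^*)$ to $C^*(\g,\g)^\h$. Call a cochain map an \emph{$n$-equivalence} if it is bijective on $H^m$ for $m<n$ and injective on $H^n$. This means that its cone has no cohomology below degree $n$.

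\begin{theorem}\label{compare}
If the composite $Y^*\to K^*(T)/\bfk$ is an $n$-equivalence, then so is $\Theta:C^*(\frd,Y^*)\to C^*(\g,\g)$.
\end{theorem}

\pf Filter the source by $p$. Give $C^*(\g,\g)^\h$ the Hochschild--Serre filtration of the ideal $\frk$, \cite{HS}. Both filtrations are finite in each degree, and $\Theta$ respects them. Since $\h$ acts trivially on $\frd$, Lemma \ref{paths} identifies the map of associated graded complexes with
\[
\Hom\bigl(\textstyle\bigwedge^p\frd,\,Y^*\bigr)\longrightarrow\Hom\bigl(\bigwedge^p\frd,\,K^*(T)/\bfk\bigr).
\]
The spectral sequence of the cone therefore has $E_1^{pq}=0$ for $q<n$. $\Box$

\section{Triangular matrices over an algebra}

Let $A$ be any non-zero unital algebra and $T=T_n(A)$, with idempotents $e_{00},\dots,e_{nn}$. A normalized cochain $f\in C^q(A)$ extends to $T$ by
\[
\tilde f(a_1e_{i_0i_1},\dots,a_qe_{i_{q-1}i_q})=f(a_1,\dots,a_q)\,e_{i_0i_q}.
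\]
In degree zero, $\tilde f=\sum fe_{ii}$. This defines a morphism of dg Lie algebras $C^*(A)\to C^*(T)$.

\begin{theorem}\label{truncate}
The induced map $C^*(A)/C^{>n}(A)\to K^*(T_n(A))$ is a quasi-isomorphism. In particular, $C^*(A)\to K^*(T_n(A))$ is an $n$-equivalence.
\end{theorem}

\pf For a subset $\sigma\subset\{0,\dots,n\}$ with $q+1$ elements, put $F(\sigma)=\Hom(A^{\otimes q},A)$, and let $N(\sigma)=C^q(A)$ be its normalized part. Then $K^*(T)=\bigoplus_{\sigma\ne\emptyset}F(\sigma)$. If $\tau\subset\sigma$ occupies the positions $j_0<\dots<j_r$ among $0,\dots,q$, define $\iota_{\sigma\tau}:F(\tau)\to F(\sigma)$ by
\begin{multline*}
(\iota_{\sigma\tau}f)(a_1,\dots,a_q)=\\
a_1\cdots a_{j_0}\;f(a_{j_0+1}\cdots a_{j_1},\;\dots,\;a_{j_{r-1}+1}\cdots a_{j_r})\;a_{j_r+1}\cdots a_q.
\end{multline*}
These maps are transitive. The coboundary is the alternating sum of those which add one element to $\tau$.

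We need the following form of the Dold--Kan decomposition:
\begin{equation}\label{DK}
F(\sigma)=\bigoplus_{\max\sigma\,\in\,\tau\,\subset\,\sigma}\iota_{\sigma\tau}N(\tau),
\end{equation}
each $\iota_{\sigma\tau}$ being injective on $N(\tau)$. To see this, choose a splitting $A=\bfk\oplus A'$. A $q$-cochain then has one component for each $I\subset\{1,\dots,q\}$, obtained by putting elements of $A'$ in the places $I$ and $1$ elsewhere.

The assignment $\tau\mapsto I(\tau)=\{j_0+1,\dots,j_{r-1}+1\}$ is a bijection from the sets $\tau$ in \eqref{DK} to the sets $I$. For $f\in N(\tau)$, the $I(\tau)$-component of $\iota_{\sigma\tau}f$ is $f$. Any other non-zero component has an index set meeting each of the $r$ blocks of arguments. That set either has more than $r$ elements, or has $r$ elements and a larger sum than $I(\tau)$. The map $\bigoplus N(\tau)\to F(\sigma)$ is thus unitriangular, proving \eqref{DK}.

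The $F(\sigma)$ with $n\in\sigma$ form a subcomplex $U^*$ of $K^*(T_n(A))$. The quotient is $K^*(T_{n-1}(A))$, or zero if $n=0$. By \eqref{DK}, $U^*$ is a direct sum, over all $\tau$ containing $n$, of $N(\tau)$ tensored with the complex spanned by the sets $\sigma\supset\tau$.

Up to shift and signs, the last complex is the augmented cochain complex of the simplex on the complement of $\tau$. It is acyclic unless $\tau=\{0,\dots,n\}$. Hence the inclusion of $C^n(A)$, placed in degree $n$, into $U^*$ is a quasi-isomorphism. The theorem follows by induction on $n$ and the five lemma. $\Box$\medskip

Combining the two theorems gives the general result.

\begin{theorem}\label{general}
Let $\g=T_n(A)/\bfk$ and $\frd=A^{n+1}/\bfk$.

(i) Formula \eqref{main} holds.

(ii) If $n\ge3$, the morphism $\Def_A\to\Def_\g$ has a left inverse.

(iii) If $n\ge3$, the center of $A$ is $\bfk$, and $\HH^1(A)=0$, then $\Def_A\cong\Def_\g$.
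\end{theorem}

\pf For (i), apply Theorem \ref{compare} to $Y^*=C^*(A)/\bfk$. The cohomology of $C^*(\frd,Y^*)$ is the right side of \eqref{main}, by the universal coefficient theorem.

For (ii), note that a weight zero cochain of positive degree takes arguments in $\frk$ to values in $\frk$. Restriction is therefore a morphism of dg Lie algebras
\[
C^{\ge1}(\g,\g)^\h\longrightarrow C^{\ge1}(\frk,\frk)^\h=K^{\ge1}(T).
\]
On a path of length three the Jacobi identity is the associative law. The target thus governs the deformations of $\frk=\bigoplus_{i<j}Ae_{ij}$ as a graded associative algebra. Call their functor $G$. We have morphisms $\Def_A\to\Def_\g\to G$, and it suffices to show that the composite is bijective. It is surjective by Theorem \ref{truncate} and (D).

Suppose that two deformations $A_1,A_2$ of $A$ have the same image. There are then linear bijections $\phi_{ij}:A_1\to A_2$, reducing to the identity of $A$, with
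\[
\phi_{02}(xy)=\phi_{01}(x)\,\phi_{12}(y).
\]
The elements $u=\phi_{01}(1)$ and $v=\phi_{12}(1)$ are units. Put $\psi(x)=\phi_{01}(x)u^{-1}$. Setting $y=1$, and then $x=1$, gives
\[
\phi_{02}(x)=\psi(x)uv,\qquad\phi_{12}(y)=u^{-1}\psi(y)uv.
\]
Substitution yields $\psi(xy)=\psi(x)\psi(y)$. So $A_1$ and $A_2$ are equivalent.

Under the hypotheses of (iii), Theorem \ref{compare} shows that $C^*(A)\to C^*(\g,\g)$ is bijective on $H^2$ and injective on $H^3$. Hence $\Def_A\to\Def_\g$ is surjective by (D), and it is injective by (ii). $\Box$\medskip

A restriction on the degree is necessary. By Theorem \ref{truncate}, the path complex has $H^n=C^n(A)/\delta C^{n-1}(A)$, which is usually much larger than $\HH^n(A)$.

\section{Thin algebras and a stable category}

For thin algebras the comparison holds in all degrees and includes the Lie structure. Call a thin algebra $B$ \emph{connected} if the graph with an edge for each non-zero $B_{ij}$, $i<j$, is connected. Equivalently, $\delta:\h\to C^1(B)$ is injective.

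Here $C^1(B)=\prod_{i<j}\mathfrak{gl}(B_{ij})$, and $\delta\h$ is scalar in each factor. Choose a linear complement $Y^1$ to $\delta\h$ containing $\prod\mathfrak{sl}(B_{ij})$. It is a Lie subalgebra, so
\[
Y^*=Y^1\oplus C^{\ge2}(B)
\]
is a dg Lie subalgebra of $C^*(B)$. Its cohomology is $\HH^{\ge1}(B)$, so by (D) its deformation functor is $\Def_B$.

\begin{theorem}\label{thin}
Let $B$ be thin and connected, and $\g=B/\bfk$. Then
\[
\Theta:\textstyle\bigwedge\h^\vee\otimes Y^*\longrightarrow C^*(\g,\g)
\]
is a quasi-isomorphism of dg Lie algebras. Consequently $\Def_B$ is a retract of $\Def_\g$, and the two are isomorphic if $\HH^1(B)=0$.
\end{theorem}

\pf The quotient of $K^*(B)/\bfk$ by $Y^*$ is the acyclic complex $\h\to\delta\h$. So $\Theta$ is a quasi-isomorphism by Theorem \ref{compare}. Elements of $Y^*$ take their values in $\frk$, on which $\h^\vee$ vanishes. The bracket of $\xi\wedge af$ and $\eta\wedge af'$ is therefore $\xi\wedge\eta\wedge a[f,f']$, with the sign of the graded tensor product.

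The augmentation $\bigwedge\h^\vee\to\bfk$ gives the retraction. The last assertion follows from (D). $\Box$\medskip

A deformation of $\g$ thus consists of a deformation of $B$ and a perturbation of the action of $\h$ by commuting derivations. This suggests the following class.

Let $\frk=\bigoplus_{i<j}B_{ij}$ for a thin algebra $B$. Let a finite-dimensional Abelian Lie algebra $\frt$ act on $\frk$ by derivations of the associative product, preserving every $B_{ij}$. Grade $\g=\frt\ltimes\frk$ by $\Z^N$, with $\frt$ in degree $0$ and $B_{ij}$ in degree $\epsilon_i-\epsilon_j$. Say that $\g$ is of \emph{poset type} if
\begin{itemize}
\item[(a)] the traces of $\frt$ on the $B_{ij}$ span $\frt^\vee$, and
\item[(b)] some $x\in\frt$ acts invertibly on $\Hom(\g_\alpha\otimes\g_\beta,\g_\gamma)$ whenever $\alpha+\beta\ne\gamma$.
\end{itemize}
If $B$ is connected then $B/\bfk$ is of poset type, with $\frt=\h$ and $x$ generic. This includes all Lie poset algebras of connected posets.

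\begin{theorem}\label{stable}
The full category of Lie algebras of poset type is stable under deformation. That is, every deformation of such an algebra over an Artinian base is equivalent to one of the same form. If $\bfk$ is algebraically closed, the brackets of poset type form a Zariski open subset of the variety of all Lie brackets on a given space.
\end{theorem}

\pf By (b), $x$ acts invertibly on the $2$-cochains of non-zero degree. It acts trivially on cohomology, so $H^2(\g,\g)$ is concentrated in degree zero.

Consider a small extension of Artinian rings with kernel $I$, and a deformed bracket $\mu$ which is graded modulo $I$. Write $\mu=\mu_0+\mu'$, with $\mu_0$ of degree zero and $\mu'$ the sum of the other components. The coefficients of $\mu'$ lie in $I$. The Jacobi identity then says that $\mu_0$ is a Lie bracket and that $\mu'$ is a cocycle. So $\mu'$ is a coboundary, and a change of basis congruent to the identity modulo $I$ removes it.

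By induction every deformation is equivalent to a graded one. The same argument verifies the infinitesimal criterion for smoothness, at $(1,\g)$, of the map
\[
GL(\g)\times\{\text{graded Lie brackets}\}\longrightarrow\{\text{Lie brackets}\}.
\]
This map therefore carries neighborhoods of $(1,\g)$ to neighborhoods of $\g$.

For any graded bracket, the Jacobi identity makes $\frk$ an associative algebra on which the subalgebra $\frt$ acts by graded derivations. Conditions (a) and (b) are open. Traces vanish on commutators, so (a) forces $\frt$ to remain Abelian. $\Box$\medskip

Some restriction on the poset is unavoidable. Posets with no relations give all Abelian Lie algebras, and these deform to every Lie algebra. The only stable class of finite-dimensional Lie algebras containing \emph{all} Lie poset algebras is therefore the class of all of them.

\section{Projective manifolds}

Now let $\bfk=\C$, and let $X$ be a connected projective manifold. Choose an ample line bundle $L$ such that $H^q(X,L^d)=0$ for all $q,d>0$, and such that $R=\bigoplus_{d\ge0}H^0(X,L^d)$ is generated in degree one and Koszul. The last condition means that $\Tor^R_q(\C,\C)$ is concentrated in degree $q$. A suitable power of any ample bundle will do, by Serre's vanishing theorem and Backelin's theorem that high Veronese subrings are Koszul, \cite{Ba}.

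Cover $X$ by finitely many affine sets $\{f\ne0\}$ with $f\in R_1$. Let $\Pi$ be the poset of their intersections, with $U\le V$ when $U\supset V$. The diagram algebra is
\[
A_X=\bigoplus_{U\le V}\cO(V)\,e_{UV},\qquad (a\,e_{UV})(b\,e_{VW})=(a|_W\,b)\,e_{UW}.
\]
Replacing $\cO$ by the constant presheaf gives the poset algebra of $\Pi$. We write $\Def_X$ for $\Def_{A_X}$. This is the full deformation functor of $X$, with tangent space $\HH^2(X)$.

\begin{theorem}\label{allX}
Let $\g=T_n(A_X)/\C$ with $n\ge3$, and $\fra=\bigl(\prod_{U\in\Pi}\cO(U)\bigr)^{n+1}/\C$. Then $\g$ is solvable, and for $m<n$
\[
H^m(\g,\g)\cong\bigoplus_{q\ge1}\Hom\bigl(\textstyle\bigwedge^{m-q}\fra,\,\HH^q(X)\bigr).
\]
The functor $\Def_X$ is a retract of $\Def_\g$. The two are isomorphic if $H^0(X,\cT)=H^1(X,\cO)=0$.
\end{theorem}

\pf With respect to the idempotents $e_{UU}e_{ii}$, both $T_n(A_X)$ and $A_X^{n+1}$ are triangular with commutative diagonal. So $\g$ is solvable. The weight zero chains of $\frd$ for these idempotents are exactly $\bigwedge\fra$, whence $H_*(\frd,\C)=\bigwedge\fra$. Now apply Theorem \ref{general} and \eqref{HKR}. $\Box$\medskip

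To obtain a finite-dimensional model, consider the thin connected algebra
\[
B=\bigoplus_{0\le i\le j\le n}R_{j-i}\,e_{ij}.
\]
For $U\in\Pi$, the ring $R_U=\bigoplus_{d\in\Z}\Gamma(U,L^d)$ is a localization of $R$ in which some $f\in R_1$ is invertible. For $U\supset V$, let $P_*(n)$ be the complex of free $\cO(V)$-modules
\[
P_q(n)=\bigoplus_{0\le i_0<\dots<i_q\le n}\Gamma(V,L^{i_0})\otimes R_{i_1-i_0}\otimes\cdots\otimes R_{i_q-i_{q-1}}\otimes\Gamma(U,L^{-i_q}).
\]
Its boundary is the alternating sum of the products of adjacent factors.

\begin{lemma}\label{diagonal}
For $n\ge1$, multiplication gives $H_0(P_*(n))\cong\cO(V)$, and $H_q(P_*(n))=0$ for $0<q<n$.
\end{lemma}

\pf Put $Q=R_V/R_V^{\ge0}$. The union $P_*(\infty)$ of the $P_*(n)$ is the degree zero part of the normalized bar complex computing $\Tor^R(R_V^{\ge0},R_U)$. The module $R_U$ is flat, and $Q\otimes_RR_U=0$ because $f$ is locally nilpotent on $Q$. Hence the only homology of $P_*(\infty)$ is $(R_V\otimes_RR_U)_0=\cO(V)$, in degree zero.

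The quotient $P_*(m)/P_*(m-1)$ has homology
\[
\Tor_q^R(R_V^{\ge0},\C)_m\otimes\Gamma(U,L^{-m}).
\]
Since $f$ is invertible on $R_V$ and zero on $\C$, we have $\Tor^R(R_V,\C)=0$. The first factor is therefore $\Tor^R_{q+1}(Q,\C)_m$.

Now $Q$ is a union of modules having finite filtrations whose quotients are trivial modules in degrees $\le-1$. By the Koszul property, $\Tor^R_{q+1}(Q,\C)$ lies in degrees $\le q$. Thus $P_*(m)/P_*(m-1)$ has no homology below degree $m$. It follows that $P_*(\infty)/P_*(n)$ has none below degree $n+1$, which proves the lemma. $\Box$\medskip

The space $M=\bigoplus_{i=0}^n\bigoplus_{U\in\Pi}\Gamma(U,L^{-i})$ is a left $B$-module by multiplication of sections. It is a right $A_X$-module by restriction and multiplication. Form
\[
E=\begin{pmatrix}B&M\\0&A_X\end{pmatrix}.
\]
In what follows, cochains of $B$, $A_X$ and $E$ are relative to the idempotents $e_{ii}$ and $e_{UU}$. Restriction to the two corners gives surjective morphisms of dg Lie algebras
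\[
C^*(B)\;\stackrel{\lambda}{\longleftarrow}\;C^*(E)\;\stackrel{\rho}{\longrightarrow}\;C^*(A_X).
\]

\begin{theorem}\label{glue}
The map $\lambda$ is an $n$-equivalence. The kernel of $\rho$ has no cohomology in degrees $m\le1$, and has cohomology $H^{m-1}(X,\cO)^{n+1}$ in each degree $m\ge2$.
\end{theorem}

\pf Let $S$ be the span of all the idempotents. Write $\bar B$ and $\bar A$ for the quotients of $B$ and $A_X$ by the spans of their idempotents. A composable string of arguments in $E$ contains at most one element of $M$. Hence
\[
C^m(E)=C^m(B)\oplus C^m(A_X)\oplus J^{m-1},
\]
where $J^*$ is the total complex of
\[
J^{pq}=\Hom_{S\text{-}S}\bigl(\bar B^{\otimes p}\otimes M\otimes\bar A^{\otimes q},\,M\bigr),
\]
the tensor products being over $S$. The off-diagonal parts of the coboundary are, up to sign, the cochain maps
\[
\beta:C^*(B)\to J^{*,0},\qquad\alpha:C^*(A_X)\to J^{0,*}
\]
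given by left and right multiplication on $M$. So $\ker\lambda$ and $\ker\rho$ are the cones of $\alpha$ and of $\beta$, as maps to $J^*$, shifted up by one degree.

Fix $q$ and put $W_{UV}=e_{UU}\bar A^{\otimes q}e_{VV}$. The $\cO(V)$-modules $\Gamma(V,L^i)$ and $\Gamma(V,L^{-i})$ are dual. Therefore
\[
J^{*,q}=\prod_{U\le V}\Hom\bigl(W_{UV},\,\Hom_{\cO(V)}(P_*(n),\cO(V))\bigr),
\]
where $P_*(n)$ is formed for the pair $U,V$. By Lemma \ref{diagonal}, $P_*(n)$ agrees through degree $n$ with a free resolution of $\cO(V)$. So the cohomology of $J^{*,q}$ vanishes for $0<p<n$. For $p=0$ it is
\[
\prod_{U\le V}\Hom(W_{UV},\cO(V))=C^q(A_X),
\]
the identification being given by $\alpha$. The cone of $\alpha$ thus has no cohomology below degree $n$. Hence $\ker\lambda$ has none in degrees $\le n$, which is the first assertion.

Next fix $p$. The cohomology of $J^{p,*}$ is
\[
\prod_{i_0<\dots<i_p}\Hom\bigl(B_{i_0i_1}\otimes\cdots\otimes B_{i_{p-1}i_p},\;\Ext^*_{A_X}(M_{i_p},M_{i_0})\bigr),
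\]
where $M_i=e_{ii}M$. The normalized bar resolution of $M_j$ relative to the subalgebra $\prod\cO(U)$ has terms
\[
\bigoplus_{U_0<\dots<U_q}\Gamma(U_q,L^{-j})\otimes_{\cO(U_q)}e_{U_qU_q}A_X.
\]
These are projective, since $L$ is trivial on $U_q$. Applying $\Hom_{A_X}(-,M_i)$ gives the complex $\prod_{U_0<\dots<U_q}\Gamma(U_q,L^{j-i})$. As $\Pi$ is an affine cover closed under intersection, this computes $H^*(X,L^{j-i})$.

For $j\ge i$ we have $H^0(X,L^{j-i})=B_{ij}$, so $\beta$ identifies $C^p(B)$ with the cohomology of $J^{p,*}$ at $q=0$. For $q>0$ the cohomology vanishes unless $p=0$, where it is $H^q(X,\cO)^{n+1}$. This determines the cohomology of the cone of $\beta$ and proves the second assertion. $\Box$\medskip

We can now state the finite-dimensional result.

\begin{theorem}\label{finite}
Suppose that $H^q(X,\cO)=0$ for all $q>0$. Let $n\ge3$, and let $\frb=B/\C$, a finite-dimensional solvable Lie algebra of poset type. Then for $m<n$
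\[
H^m(\frb,\frb)\;\cong\bigoplus_{\substack{r+p+q=m\\ p+q\ge1}}\textstyle\bigwedge^r\h^\vee\otimes H^q(X,\bigwedge^p\cT).
\]
One has $\Def_X\cong\Def_B$, and this functor is a retract of $\Def_\frb$. If $X$ has no non-zero holomorphic vector fields, then $\Def_X\cong\Def_\frb$.
\end{theorem}

\pf By Theorem \ref{glue}, $\rho$ is a quasi-isomorphism and $\lambda$ is an $n$-equivalence. So $\HH^m(B)\cong\HH^m(X)$ for $m<n$, and (D) gives $\Def_X\cong\Def_E\cong\Def_B$. Now apply Theorem \ref{thin} and \eqref{HKR}. $\Box$\medskip

All the comparison maps here are morphisms of dg Lie algebras. The identification with $\bigwedge\h^\vee\otimes\HH^{\ge1}(X)$ therefore respects brackets in the stated range. Taking $n>2\dim X$ puts all of $\HH^*(X)$ in that range.

\section{Some examples of deformations}

Let $\cP$ be a connected poset with $N$ elements. The path complex of its algebra is the simplicial cochain complex of the nerve $\Sigma$, so Theorem \ref{thin} gives
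\[
H^2(\g,\g)=\bigl(\h^\vee\otimes H^1(\Sigma,\bfk)\bigr)\oplus H^2(\Sigma,\bfk).
\]
Take a $1$-cocycle $\phi$ with values in $\h^\vee$ and a $2$-cocycle $f$, each a linear combination of representatives of a basis of cohomology with independent formal parameters as coefficients. Set
\begin{equation}\label{versal}
[h,e_{ij}]=\bigl(h_i-h_j+\phi_{ij}(h)\bigr)e_{ij},\qquad[e_{ij},e_{jl}]=\exp(f_{ijl})\,e_{il},
\end{equation}
leaving the zero brackets unchanged. The two cocycle conditions are exactly the Jacobi identity.

This family has a power series ring as its base and realizes $H^2(\g,\g)$ bijectively to first order. It is therefore the versal deformation. Thus \emph{every connected Lie poset algebra is unobstructed}, with $(N-1)\,b_1(\Sigma)+b_2(\Sigma)$ parameters. In particular, the obstructions to infinitesimals of type $(1,1)$ contemplated in \cite{CG} never arise for connected posets, even when $H^2(\Sigma,\bfk)\ne0$.

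For $X=\mathbb P^2$, $L=\cO(1)$ and $n=2$, the algebra $B$ is Beilinson's, \cite{Be}. With $V=\C^3$ one has $\frk=V\oplus V\oplus S^2V$, and $\frb$ has dimension $14$. Although $n$ is below the range of Theorem \ref{finite}, the cohomology can be computed by hand. The path complex has dimensions $3,54,54$. A $1$-cocycle is determined by a pair of endomorphisms of $V$ differing by a scalar, so the $1$-cocycles have dimension $10$. Hence $\HH^1(B)$ and $\HH^2(B)$ have dimensions $8$ and $10$, those of $H^0(\cT)$ and $H^0(\bigwedge^2\cT)$, and $\dim H^2(\frb,\frb)=2\cdot8+10=26$.

To deform $\frb$ in a non-commutative direction, replace $S^2V$ by the quotient of $V\otimes V$ by the Sklyanin relations
\[
a\,x_{i+1}\otimes x_{i+2}+b\,x_{i+2}\otimes x_{i+1}+c\,x_i\otimes x_i,\qquad i\in\Z/3,
\]
with $(a,b,c)$ near $(1,-1,0)$, cf.\ \cite{BP}. The subalgebra $\h$ stays Abelian throughout. Quantizing the plane changes only the bracket of $\frk$.

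A smooth cubic surface has no vector fields. The spaces $H^1(\cT)$ and $H^0(\bigwedge^2\cT)$ both have dimension four, and $\HH^3=0$. Theorem \ref{finite} gives a finite-dimensional solvable Lie algebra with a smooth eight-dimensional versal base. Four parameters move the cubic, and four quantize it.

For a projective K3 surface, Theorem \ref{allX} gives a solvable Lie algebra with $\Def_\g\cong\Def_X$ and $\dim H^2(\g,\g)=1+20+1$. A class in $H^2(X,\cO)$, represented by a cocycle $f$ on $\Pi$, acts by
\[
e_{UV}\star e_{VW}=\exp(tf_{UVW})\,e_{UW}.
\]
This is the second formula of \eqref{versal}, with functions in place of constants.

Here the Lie algebra is infinite-dimensional. Theorem \ref{glue} shows why $B$ is insufficient: the map $\HH^2(X)\to H^2(X,\cO)^{n+1}$ obstructs the passage from $A_X$ to $B$. The versal base of any finite-dimensional algebra is defined by polynomial equations. Extending Theorem \ref{finite} to all projective manifolds would therefore require $\Def_X$ to have an algebraic versal base even when $H^2(X,\cO)\ne0$. We do not know whether it always does.

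\begin{thebibliography}{99}

\bibitem{Ba} J.~Backelin.
On the rates of growth of the homologies of Veronese subrings.
In {\em Algebra, Algebraic Topology and their Interactions}, Lecture Notes in Math.\ 1183, pp.\ 79--100. Springer, 1986.

\bibitem{Be} A.~A.~Beilinson.
Coherent sheaves on $\mathbb P^n$ and problems of linear algebra.
{\em Funct. Anal. Appl.}, 12:214--216, 1978.

\bibitem{BP} A.~I.~Bondal and A.~E.~Polishchuk.
Homological properties of associative algebras: the method of helices.
{\em Russian Acad. Sci. Izv. Math.}, 42:219--260, 1994.

\bibitem{CG} V.~E.~Coll, Jr.\ and M.~Gerstenhaber.
Cohomology of Lie semidirect products and poset algebras.
{\em J. Lie Theory}, 26:79--95, 2016.

\bibitem{CH} V.~E.~Coll, Jr.\ and A.~Hylton.
Rigidity and cohomology of seaweed Lie algebras.
arXiv:2604.17675, 2026.

\bibitem{DL} O.~De Deken and W.~Lowen.
Abelian and derived deformations in the presence of $\Z$-generating geometric helices.
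{\em J. Noncommut. Geom.}, 5:477--505, 2011.

\bibitem{GS83} M.~Gerstenhaber and S.~D.~Schack.
Simplicial cohomology is Hochschild cohomology.
{\em J. Pure Appl. Algebra}, 30:143--156, 1983.

\bibitem{GS88} M.~Gerstenhaber and S.~D.~Schack.
Algebraic cohomology and deformation theory.
In {\em Deformation Theory of Algebras and Structures and Applications}, pp.\ 11--264. Kluwer, 1988.

\bibitem{GM} W.~M.~Goldman and J.~J.~Millson.
The deformation theory of representations of fundamental groups of compact K\"ahler manifolds.
{\em Publ. Math. IH\'ES}, 67:43--96, 1988.

\bibitem{Go} T.~G.~Goodwillie.
On the general linear group and Hochschild homology.
{\em Ann. of Math.}, 121:383--407, 1985.

\bibitem{HS} G.~Hochschild and J.-P.~Serre.
Cohomology of Lie algebras.
{\em Ann. of Math.}, 57:591--603, 1953.

\bibitem{Ka} Y.~Kawamata.
Equivalences of derived categories of sheaves on smooth stacks.
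{\em Amer. J. Math.}, 126:1057--1083, 2004.

\bibitem{Ke} B.~Keller.
Derived invariance of higher structures on the Hochschild complex.
Preprint, 2003.

\bibitem{LL} G.~Leger and E.~Luks.
Cohomology theorems for Borel-like solvable Lie algebras in arbitrary characteristic.
{\em Canad. J. Math.}, 24:1019--1026, 1972.

\bibitem{LQ} J.-L.~Loday and D.~Quillen.
Cyclic homology and the Lie algebra homology of matrices.
{\em Comment. Math. Helv.}, 59:565--591, 1984.

\bibitem{LV} W.~Lowen and M.~Van den Bergh.
Hochschild cohomology of abelian categories and ringed spaces.
{\em Adv. Math.}, 198:172--221, 2005.

\bibitem{Ma} M.~Manetti.
Deformation theory via differential graded Lie algebras.
arXiv:math/0507284.

\bibitem{Swan} R.~G.~Swan.
Hochschild cohomology of quasiprojective schemes.
{\em J. Pure Appl. Algebra}, 110:57--80, 1996.

\end{thebibliography}
\end{document}
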